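\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\HH{\mathcal{H}^{n-1}}
\def\E{\mathcal{E}}
\def\W{W^{1,1}_0(\Omega)}
\def\Lip{\mathrm{Lip}^1_0}
\def\eps{\varepsilon}
\def\ps#1#2{\langle #1,#2\rangle}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\conv}{co}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[The distance function as unique minimizer]{Necessary and sufficient conditions for a distance function to be the unique minimizer of an integral functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
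\subjclass[2020]{Primary 49J10; Secondary 49K20, 49Q22}
\keywords{Non-convex minimum problems, uniqueness, Minkowski distance, transport density}

\begin{abstract}
We study when the Minkowski distance from the boundary is the unique minimizer of $\int_\Omega[h(Du)-fu]\,dx$ in $W^{1,1}_0(\Omega)$. Crasta and Malusa gave a criterion for smooth domains and smooth convex bodies, under a growth condition on $h$. We treat arbitrary bounded open sets and arbitrary convex bodies, and replace the growth condition by a bound on an optimal flux which, for real-valued $h$, is necessary and sufficient for minimality. The uniqueness criterion extends to all multiples of $f$ below the critical one. At the critical multiple it can fail. For smooth convex bodies, bounded $f$ and Lagrangians depending on the gauge, we determine exactly when it does.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a nonempty bounded open set. This paper deals with the problem
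\begin{equation}\label{J}
\min_{u\in\W}J(u),\qquad J(u)=\int_\Omega[h(Du)-fu]\,dx,
\end{equation}
under the following standing assumptions:
\begin{itemize}
\item[(A1)] $h\colon\R^n\to[0,+\infty]$ is Borel, and $K:=\conv\{h=0\}$ is compact with $0\in\inte K$;
\item[(A2)] $f\in L^1(\Omega)$ and $f\ge0$ (we put $J(u)=+\infty$ if $fu\notin L^1$);
\item[(A3)] $\HH(B_r(y)\setminus\Omega)>0$ for all $y\in\partial\Omega$ and $r>0$.
\end{itemize}
Condition (A3) is only a normalization: it can always be achieved without changing $\W$ (see Section~\ref{ss:basic}). Let $\rho$ be the gauge of $K$, let $d$ be the associated Minkowski distance from $\partial\Omega$, and let $\Sigma\subset\Omega$ be the set where $d$ is not differentiable. The growth of $h$ is traditionally measured by
\[
\Lambda:=\sup\{\lambda\ge0;\ h(\xi)\ge\lambda(\rho(\xi)-1)\ \ \forall\xi\in\R^n\}.
\]

Cellina \cite{Ce} proved, by a calibration argument, that $d$ solves \eqref{J} when $\Omega$ is a convex planar set, $h$ is radial, $f=1$, and $\Lambda$ is at least the inradius. General convex bodies on convex domains were considered in \cite{CPT}, and smooth non-convex domains in \cite{CCCG}. Uniqueness was addressed by Crasta and Malusa \cite[Theorem~4.1]{CM07}. They assume that $\Omega$ is of class $C^2$, that $K$ is of class $C^2_+$, and that
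\begin{equation}\label{old}
c_\Omega\|f\|_\infty\le\Lambda,
\end{equation}
where $c_\Omega$ depends on the inradius and on the least anisotropic mean curvature of $\partial\Omega$. They prove that $d$ is then the unique minimizer if and only if $\Sigma\subset\spt f$. Later, building on Bianchini's work \cite{Bi}, they treated non-smooth domains, bodies of class $C^1$ and non-zero boundary data, with $\Sigma$ replaced by the set of final points of the transport rays \cite{CM12,CM15}. These later results concern the constrained problem, in which $h$ is the indicator function of $K$. Its Euler equation for general $K$ is studied in \cite{BG}.

Our aim is to remove from \cite[Theorem~4.1]{CM07} both the regularity assumptions and the growth condition \eqref{old}. There are three results.

The first is a characterization of minimality (Theorem~\ref{t:ex}). For every $\Omega$, every $K$ and every $h$ which is finite near $K$, the function $d$ is a minimizer if and only if $h(Dd)=0$ and some optimal flux carrying $f$ to $\partial\Omega$ is bounded by the slope of $h$ in the direction of the flux. If $K$ is of class $C^2_+$ and $h$ depends only on $\rho$, this reads $v_f\le\Lambda$, where $v_f$ is the transport density.

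The second is a uniqueness criterion under (A1)--(A3) alone (Theorem~\ref{t:un}). Replace $f$ by $\lambda f$, and let $\lambda^*$ be the supremum of the $\lambda$ for which $d$ is a minimizer. For every $0<\lambda<\lambda^*$, the minimizer is unique if and only if $\spt f$ contains the set $\E$ of endpoints defined in \eqref{E}. The set $\E$ can be replaced by $\Sigma$ in every domain exactly when $K$ is strictly convex.

The third and main result concerns the critical case. There the criterion can fail, even in a ball with $f>0$ (Example~\ref{ex:ball}): new minimizers may appear \emph{above} $d$. For $K$ of class $C^2_+$, bounded $f$ and arbitrary $\Omega$, Theorem~\ref{t:cr} says exactly when this happens in the whole range $v_f\le\Lambda$. A family of positive measure of level sets parallel to the \emph{outer} boundary must be saturated, and the part of the source which flows to that boundary must stay away from the region drained by the holes. For Lagrangians depending only on $\rho$ this gives a complete answer, with no hypothesis on the growth of $h$ or on the regularity of $\Omega$ (Corollary~\ref{c:full}).

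Two cases are left open. At $\lambda=\lambda^*$ we have no explicit criterion beyond Theorems~\ref{t:un}(b) and~\ref{t:cr}. Moreover, if $h$ is neither finite near $K$ nor identically $+\infty$ outside $K$, we prove that the flux condition is sufficient only for bounded fluxes.

Section~\ref{s:pre} collects the geometric tools. Section~\ref{s:ex} deals with minimality and Section~\ref{s:un} with uniqueness. Section~\ref{s:app} contains explicit growth conditions for non-smooth data, and examples.

\section{Notation and preliminaries}\label{s:pre}

\subsection{Basic notation}\label{ss:basic}
We write $A^c=\R^n\setminus A$, and $\spt f$ is the support of the measure $f\,dx$. Functions in $\W$ are extended by zero. On a hypersurface, ``a.e.'' refers to $\HH$.

The sets of zero $1$-capacity are the $\HH$-null sets, and a sequence converging in $W^{1,1}$ has a subsequence converging outside such a set to the precise representative of the limit \cite[\S4.8, \S5.6]{EG}. We use two consequences. First, adding to a bounded open set $\Omega$ all points $x$ such that $\HH(B_r(x)\setminus\Omega)=0$ for some $r>0$ gives an open set satisfying (A3), with the same space $W^{1,1}_0$. Second, under (A3),
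\begin{equation}\label{trace}
\text{if $u\in\W$ is continuous near $y\in\Omega^c$, then $u(y)=0$.}
\end{equation}

\subsection{Convex geometry}
See \cite{Sch} for the following facts. The gauge $\rho^0$ of the polar body $K^0$ is the support function of $K$. Where $D\rho^0$ exists it is an extreme point of $K$, hence a zero of $h$. The body $K$ is strictly convex if and only if $\rho^0$ is differentiable outside the origin, and in that case $h=0$ on $\partial K$.

The body $K$ is of class $C^2_+$ if $\partial K$ is $C^2$ with positive principal curvatures. Then $K^0$ is also $C^2_+$, and $D\rho\colon\partial K\to\partial K^0$ is a bijection with inverse $D\rho^0$. For $p\neq0$, the matrix $D^2\rho(p)$ vanishes on $p$ and is positive definite on $p^\perp$. For $e\in\partial K^0$, one has $\ps e\xi=\rho(\xi)$ only if $\xi=\rho(\xi)D\rho^0(e)$.

For general $K$ and $e\in\partial K^0$, the \emph{slope of $h$ in the direction $e$} is
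\[
\Lambda_e:=\sup\{\lambda\ge0;\ h(\xi)\ge\lambda(\ps e\xi-1)\ \ \forall\xi\in\R^n\}.
\]
We have $\Lambda=\inf_e\Lambda_e$, and $\Lambda_e=\Lambda$ for all $e$ if $h$ depends only on $\rho$. The Legendre transform of $h$ satisfies $h^*\ge\rho^0$. We set
\[
C:=\{h^*=\rho^0\}=\{ve\in\R^n;\ e\in\partial K^0,\ 0\le v\le\Lambda_e\},
\]
and we denote by $C'$ the set consisting of $0$ and of the vectors $ve$ with $0<v<\Lambda_e$.

\subsection{The distance function}
For $x\in\R^n$ let $d(x):=\min_{y\in\Omega^c}\rho^0(x-y)$. The minimum points are the \emph{projections} of $x$. We put $r_\Omega:=\max d$ and $m_f:=\int_\Omega f(x)d(x)\,dx$. By \eqref{trace}, the space
\[
\Lip:=\{u\in\W;\ Du\in K\text{ a.e.}\}
\]
consists of the functions vanishing on $\Omega^c$ such that $u(x)-u(y)\le\rho^0(x-y)$ for all $x,y$. Its largest element is $d$. Since $d$ grows at unit rate on the segment from a projection of $x$ to $x$, we have $\rho(Dd)=1$ on $\Omega\setminus\Sigma$. The set of \emph{endpoints} is
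\begin{equation}\label{E}
\E:=\{x\in\Omega;\ d(z)<d(x)+\rho^0(z-x)\ \ \forall z\ne x\}.
\end{equation}
For $K$ of class $C^1$, statements close to the next lemma appear in \cite{Bi,CM12}.

\begin{Lemma}\label{l:end}
For every $x\in\Omega$ there is $z\in\E$ with $d(z)=d(x)+\rho^0(z-x)$. Moreover $\E\subset\overline\Sigma$, and $\Sigma\subset\E$ if $K$ is strictly convex.
\end{Lemma}

\begin{proof}
The points $z$ satisfying the equality form a compact subset of $\Omega$. By the triangle inequality, a point maximizing $d$ on this set belongs to $\E$.

Let $x\in\E$, and let $B\subset\Omega$ be a closed ball centered at $x$. For small $\eps>0$, the function $d-(1-\eps)\rho^0(\cdot-x)$ is smaller than $d(x)$ on $\partial B$, so it has an interior maximum point $z$. Then $d(z+\zeta)-d(z)\le(1-\eps)\rho^0(\zeta)$ for small $\zeta$. This excludes $\rho(Dd(z))=1$, so $z\in\Sigma$.

Finally let $x\in\Omega\setminus\E$, let $y$ be a projection of $x$, and let $z\ne x$ satisfy the equality. Then $d(z)-\rho^0(z-\cdot)\le d\le\rho^0(\cdot-y)$, with equalities at $x$. If $K$ is strictly convex, both bounds are differentiable at $x$, and hence so is $d$.
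\end{proof}

\subsection{Rays}\label{ss:rays}
In this subsection $K$ is of class $C^2_+$. A \emph{ray} is a maximal segment $\{y+se;\ 0<s<\ell\}$, with $y\in\partial\Omega$ and $e\in\partial K^0$, on which $d(y+se)=s$. We call $\ell$ its length and $s$ the level. By strict convexity of $K^0$, the rays form a partition of $\Omega\setminus\E$, their points have a unique projection, and $\E$ is the set of their final points. The ray through $x$ has direction $e(x)=D\rho(Dd(x))$, and $Dd$ is constant on it. We denote its length by $\ell(x)$.

The following description is a form of the usual disintegration along rays (compare \cite{EvGa,Bi}). We give the proof because we need the local coordinates. For $\delta>0$, let $R_\delta$ be the compact set of points $x$ such that, for some $e\in\partial K^0$, $d(x+se)=d(x)+s$ whenever $|s|\le\delta$. For $t>\delta$, let $L=L_{t,\delta}:=R_\delta\cap\{d=t\}$, and write $y_s:=y+(s-t)e(y)$ for $y\in L$.

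\begin{Lemma}\label{l:rays}
The set $L$ lies in a $C^{1,1}$ hypersurface $M$ whose unit normal $\nu$ equals $Dd/|Dd|$ on $L$. Let $\tilde e:=D\rho(\nu)$. At a.e.\ $y\in L$, the map $D\tilde e(y)\colon T_yM\to T_yM$ has real eigenvalues $k_i(y)$, with the same signs as those of $D\nu(y)$, and $A_y(s):=\prod_{i=1}^{n-1}(1+(s-t)k_i(y))$ satisfies
\begin{equation}\label{mcp}
0<A_y(s')\le(s'/s)^{n-1}A_y(s),\qquad 0<s\le s'<\ell(y).
\end{equation}
If $g\ge0$ is Borel and vanishes outside the rays through $L$, then
\begin{equation}\label{dis}
\int_\Omega g\,dx=\int_L\int_0^{\ell(y)}g(y_s)A_y(s)\,ds\,\frac{d\HH(y)}{|Dd(y)|}.
\end{equation}
Finally, $\E$ has zero Lebesgue measure.
\end{Lemma}

\begin{proof}
For $x\in R_\delta$, $e=e(x)$ and $\zeta\in\R^n$ we have
\[
\delta-\rho^0(\delta e-\zeta)\le d(x+\zeta)-d(x)\le\rho^0(\delta e+\zeta)-\delta .
\]
Hence $|d(x+\zeta)-d(x)-\ps{Dd(x)}\zeta|\le c_\delta|\zeta|^2$. Comparing these expansions at $x,x'\in R_\delta$ on the ball $B_{|x-x'|}(x')$ shows that $Dd$, and thus $e$, is Lipschitz on $R_\delta$. Whitney's theorem \cite[Ch.~VI]{St} gives $\tilde d\in C^{1,1}(\R^n)$ which agrees with $d$ to first order on $R_\delta$. Take $M:=\{\tilde d=t,\ D\tilde d\ne0\}$. Then $D\tilde e=D^2\rho(\nu)D\nu$ is a.e.\ the product of a positive definite and a symmetric operator on $T_yM$. This proves the claim on the eigenvalues.

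For rational $b>\delta'>0$, let $Y:=\{y\in L;\ \ell(y)\ge b+\delta'\}$. If $\delta'\le s\le b$, the map $y\mapsto y_s$ sends $Y$ into $R_{\delta'}$ and has the Lipschitz inverse $x\mapsto x+(t-s)e(x)$. So $A_y(s)\ne0$ for all these $s$, at every density point of $Y$ where $\tilde e$ is differentiable. Thus, for a.e.\ $y$, each factor of $A_y$ is a positive affine function on $(0,\ell(y))$. Its quotient by $s$ is non-increasing, which gives \eqref{mcp}.

The Lipschitz map $(y,s)\mapsto y_s$ is injective for $0<s<\ell(y)$, and its Jacobian is $A_y(s)\ps e\nu=A_y(s)/|Dd(y)|$. So \eqref{dis} is the area formula. The final points of the rays through $L$ form a Lipschitz image of the graph of the Borel function $\ell$, hence a null set. Countably many sets $L$ meet all the rays, so $\E$ is null.
\end{proof}

``Almost every ray'' will mean every ray outside a family whose union is null. By \eqref{dis}, such a family meets each $L$ in an $\HH$-null set. By \eqref{dis} and mollification, every $u\in\W$ is locally absolutely continuous along a.e.\ ray, with derivative $\ps{Du}e$.

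\section{Existence}\label{s:ex}

A \emph{flux} is a finite $\R^n$-valued measure $\sigma$ on $\Omega$ with $-\operatorname{div}\sigma=f$. We denote by $\rho^0(\sigma)$ the measure $\rho^0(d\sigma/d|\sigma|)\,|\sigma|$, and we identify absolutely continuous measures with their densities.

Let $u\ge0$ be Lipschitz, with $u=0$ on $\Omega^c$ and $\rho(Du)\le g$, where $g$ is bounded and uniformly continuous. Testing with mollifications of $(u-\eps)_+$ gives
\begin{equation}\label{weak}
\int_\Omega fu\,dx\le\int_\Omega g\,d\rho^0(\sigma),
\end{equation}
and, when $\sigma\in L^1$,
\begin{equation}\label{parts}
\int_\Omega fu\,dx=\int_\Omega\ps\sigma{Du}\,dx .
\end{equation}
If $\sigma\in L^\infty$, then \eqref{parts} applied to $|\varphi|$ bounds $\int f|\varphi|$ by a multiple of $\|D\varphi\|_1$ for $\varphi\in C_c^\infty(\Omega)$. So in this case \eqref{parts} holds for all $u\in\W$. By \eqref{weak}, the total mass of $\rho^0(\sigma)$ is at least $m_f$. We call $\sigma$ \emph{optimal} if it equals $m_f$.

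\begin{Theorem}\label{t:ex}
\textup{(i)} Suppose that $h(Dd)=0$ a.e.\ in $\Omega$ and that there is an optimal flux $\sigma\in L^\infty$ with values in $C$. Then $d$ is a minimizer of $J$, and $u\in\W$ is a minimizer if and only if
\begin{equation}\label{eq}
h(Du)=\ps\sigma{Du}-\rho^0(\sigma)\quad\text{a.e.\ in }\Omega.
\end{equation}

\textup{(ii)} Conversely, suppose that $d$ is a minimizer. Then $h(Dd)=0$ a.e.\ in $\Omega$, and there is an optimal flux whose absolutely continuous part has values in $C$. If $h$ is finite in a neighborhood of $K$, this flux belongs to $L^\infty$.
\end{Theorem}

If $h=+\infty$ outside $K$, every function of finite energy lies in $\Lip$, so the condition $h(Dd)=0$ alone is sufficient.

Part (i) is Cellina's calibration argument. Part (ii) combines convex duality with the following relaxation lemma, a version of the pyramid construction of \cite{Ce93,Fr}. Let $Q$ be the interior of $\conv\{h<\infty\}$. Let $\tilde h(\xi)$ be the infimum of $\sum\theta_ih(\xi_i)$ over the finite convex combinations $\xi=\sum\theta_i\xi_i$. The function $\tilde h$ is convex, continuous on $Q$, and zero on $K$.

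\begin{Lemma}\label{l:rel}
If $\varphi\in C^\infty_c(\Omega)$ and $D\varphi$ has values in $Q$, then
$\inf J\le\int_\Omega[\tilde h(D\varphi)-f\varphi]\,dx$.
\end{Lemma}

\begin{proof}
By interpolation on fine triangulations, we may assume instead that $\varphi$ is piecewise affine with compact support. Then $\Omega$ is, up to a null set, a finite disjoint union of open sets $U$, on each of which $D\varphi$ is a constant $\xi\in Q$.

Fix $\eps>0$, and write $\xi=\sum\theta_i\xi_i$ with $\theta_i>0$, $\sum\theta_i=1$, distinct $\xi_i$, and $\sum\theta_ih(\xi_i)\le\tilde h(\xi)+\eps$. Since $\xi\in Q$, after adding points with small weights we may assume that the $\xi_i$ affinely span $\R^n$. The vectors $\theta_i(\xi-\xi_i,1)$ and $(0,-1)$ span $\R^{n+1}$ and have zero sum. By Minkowski's existence theorem \cite{Sch}, they are the outer normals of the facets of a convex polytope, with lengths equal to the facet areas. Up to a translation, this polytope is the region under the graph of a concave function $\psi\ge0$, defined on a polytope $B\subset\R^n$ of unit volume. We have $\psi=0$ on $\partial B$, and $D\psi=\xi_i-\xi$ on a set of measure $\theta_i$.

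By Vitali's theorem, almost all of $U$ is covered by disjoint sets $x_j+r_jB\subset U$. Add $r_j\psi((x-x_j)/r_j)$ to $\varphi$ on each of them, and do the same for every $U$. We obtain a Lipschitz function $u\ge\varphi$, vanishing on $\Omega^c$, with $\int_\Omega h(Du)\le\int_\Omega[\tilde h(D\varphi)+\eps]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
(i) By \eqref{parts} and optimality,
\[
J(u)-J(d)=\int_\Omega[h(Du)-\ps\sigma{Du}+\rho^0(\sigma)]\,dx,
\]
and the integrand is non-negative because $\sigma\in C$.

(ii) Lemma~\ref{l:rel}, applied to mollifications of $(1-\eps)(d-\eps)_+$, gives $\inf J\le-m_f$. Hence $h(Dd)=0$ a.e.\ and $\inf J=-m_f$. In $C_0(\Omega;\R^n)\times\R$ consider the open convex set
\[
\Big\{(\xi,a);\ \xi(\Omega)\subset Q,\ a>m_f+\int_\Omega\tilde h(\xi)\,dx\Big\}.
\]
By Lemma~\ref{l:rel}, it does not meet the subspace $\{(D\varphi,\int f\varphi);\ \varphi\in C^\infty_c(\Omega)\}$. So some continuous linear functional vanishes on the subspace and is positive on the set. Since the set contains $(0,m_f+1)$, the functional can be normalized as $a-\int\ps\xi{d\sigma}$. Then $\sigma$ is a flux, and
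\begin{equation}\label{sep}
\int_\Omega\ps\xi{d\sigma}-\int_\Omega\tilde h(\xi)\,dx\le m_f
\end{equation}
for every $\xi\in C_0(\Omega;Q)$. By Lusin's theorem, \eqref{sep} also holds for simple Borel functions $\xi\colon\Omega\to Q$.

Write $\sigma=\sigma^a\,dx+\sigma^s$. Choose $\xi$ optimally among the first $N$ points of a dense sequence in $Q$ starting with $0$, separately on a null set carrying $\sigma^s$ and on its complement. Letting $N\to\infty$, we get
\[
\int_\Omega h^*(\sigma^a)\,dx+\int_\Omega s_Q\Big(\frac{d\sigma^s}{d|\sigma^s|}\Big)\,d|\sigma^s|\le m_f ,
\]
where $s_Q$ is the support function of $Q$. Now $h^*\ge\rho^0$, $s_Q\ge\rho^0$, and the mass of $\rho^0(\sigma)$ is at least $m_f$. Therefore $\sigma$ is optimal, $\sigma^a\in C$ a.e., and $s_Q=\rho^0$ on the direction of $\sigma^s$, $|\sigma^s|$-a.e.

If $h$ is finite near $K$, then $(1+\eps)K\subset Q$ for some $\eps>0$. Hence $s_Q\ge(1+\eps)\rho^0$ and $\sigma^s=0$. Moreover $C$ is bounded, since $\eps\rho^0(q)\le\max_{(1+\eps)K}\tilde h$ for $q\in C$.
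\end{proof}

For $K$ of class $C^2_+$ the flux is explicit. In the notation of Lemma~\ref{l:rays}, define the \emph{transport density} by
\begin{equation}\label{vf}
v_f(y_s):=\frac1{A_y(s)}\int_s^{\ell(y)}f(y_r)A_y(r)\,dr .
\end{equation}
By \eqref{dis} and Fubini's theorem, for Borel $g\ge0$,
\begin{equation}\label{vf2}
\int_\Omega gv_f\,dx=\int_\Omega f(x)\int_0^{d(x)}g(x-se(x))\,ds\,dx .
\end{equation}
So $v_f$ does not depend on the choice of $L$, up to a null family of rays. For smooth $\Omega$ it is the function used in \cite{CM07}. Uniqueness of the transport density among integrable functions is known \cite{Bi,CM12}. We need it among measures.

\begin{Proposition}\label{p:vf}
If $K$ is of class $C^2_+$, the only optimal flux is $v_fe$. Hence $v_f(x)\le\Lambda_{e(x)}$ a.e.\ is necessary for $d$ to be a minimizer, and it is sufficient if $v_f$ is bounded.
\end{Proposition}

\begin{proof}
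Taking $g=1$ and $g=\ps e{D\varphi}$ in \eqref{vf2} shows that $v_fe$ is an optimal flux. Let $\sigma$ be any optimal flux, let $g\in C_c(\Omega)$, and let $\eps>0$ be small. Let $d_\eps(x)$ be the infimum of $\int(1+\eps g(\gamma))\rho^0(\dot\gamma)$ over the Lipschitz curves $\gamma$ from $\Omega^c$ to $x$. Then $\rho(Dd_\eps)\le1+\eps g$, and \eqref{weak} gives
\[
\int_\Omega f\,\frac{d_\eps-d}\eps\,dx\le\int_\Omega g\,d\rho^0(\sigma).
\]
Let $x\in\Omega\setminus\E$. Curves which are optimal for $d_\eps(x)$ up to $\eps^2$ have $\rho^0$-length at least $d(x)$, and this length tends to $d(x)$. Parametrized with constant speed, they converge to the only shortest curve, the segment from the projection of $x$ to $x$. Hence
\[
\liminf_{\eps\to0}\frac{d_\eps(x)-d(x)}\eps\ge\int_0^{d(x)}g(x-se(x))\,ds.
\]
The quotients are uniformly bounded, so Fatou's lemma and \eqref{vf2} give $\int gv_f\,dx\le\int g\,d\rho^0(\sigma)$. Replacing $g$ by $-g$, we find $\rho^0(\sigma)=v_f\,dx$. Thus $\sigma\in L^1$. By \eqref{parts} with $u=d$, we have $\ps\sigma{Dd}=\rho^0(\sigma)$ a.e., that is, $\sigma=v_fe$. The last assertion follows from Theorem~\ref{t:ex}.
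\end{proof}

\section{Uniqueness}\label{s:un}

We first state the results. The first one requires only (A1)--(A3).

\begin{Theorem}\label{t:un}
Suppose that $d$ is a minimizer of $J$. Then $d$ is the least minimizer if and only if $\E\subset\spt f$. It is the greatest minimizer in each of the following cases:
\begin{itemize}
\item[(a)] $d$ is also a minimizer when $f$ is replaced by $\lambda f$, for some $\lambda>1$;
\item[(b)] there is an optimal flux $\sigma\in L^\infty$ with values in $C'$.
\end{itemize}
In both cases, therefore, $d$ is the unique minimizer if and only if $\E\subset\spt f$. This inclusion follows from $\Sigma\subset\spt f$, and is equivalent to it if $K$ is strictly convex.
\end{Theorem}

By Theorem~\ref{t:ex}(ii), $d$ is a minimizer for the source $\lambda f$ exactly when $h(Dd)=0$ and $\int h(Du)\ge\lambda\int f(u-d)$ for all $u$. So these $\lambda>0$, if there are any, form an interval with extremes $0$ and $\lambda^*$. Case (a) covers every $\lambda<\lambda^*$. Case (b) contains \cite[Theorem~4.1]{CM07}, because \eqref{old} implies $v_f<\Lambda$ a.e.\ when $f\not\equiv0$ \cite[Proposition~3.1]{CM07}.

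For the critical case we assume that $\Omega$ is connected. This is no restriction, since the problem splits over the components. Let $F$ be the unbounded component of $\Omega^c$, and let $H:=\Omega^c\setminus F$ be the union of the holes. Put
\[
d_F(x):=\min_{y\in F}\rho^0(x-y),\qquad d_H(x):=\inf_{y\in H}\rho^0(x-y),\qquad f_F:=f\chi_{\{d_F\le d_H\}},
\]
with $d_H=+\infty$ if $H=\emptyset$. Thus $d=\min\{d_F,d_H\}$. For a.e.\ $t>0$, let
\[
P(t):=\int_{\{d_F=t\}}\frac{d\HH}{|Dd_F|}
\]
be the anisotropic perimeter of $\{d_F>t\}$.

\begin{Theorem}\label{t:cr}
Let $\Omega$ be connected, $K$ of class $C^2_+$, $f\in L^\infty(\Omega)$, $0<\Lambda<\infty$, and $v_f\le\Lambda$ a.e. Then $d$ is a minimizer. It fails to be the greatest minimizer if and only if both of the following hold.
\begin{itemize}
\item[(C1)] There are $\alpha>1$ and a set $T\subset(0,\infty)$ of positive measure such that, for $t\in T$,
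\[
\int_{\{d_F>t\}}f_F\,dx=\Lambda P(t)>0,\qquad h(\alpha Dd_F)=\Lambda(\alpha-1)\ \text{ a.e.\ on }\{d_F=t\}.
\]
\item[(C2)] $d_F<d_H$ on $\spt f_F$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{c:full}
Let $\Omega$ be connected, $K$ of class $C^2_+$, $f\in L^\infty(\Omega)$, and let $h$ depend only on $\rho$. Then $d$ is the unique minimizer of $J$ if and only if the following three conditions hold:
\begin{itemize}
\item[(i)] $v_f\le\Lambda$ a.e.\ in $\Omega$;
\item[(ii)] $\Sigma\subset\spt f$;
\item[(iii)] $\Lambda=+\infty$, or one of \textup{(C1)}, \textup{(C2)} fails.
\end{itemize}
\end{Corollary}

\begin{proof}[Proof of Theorem~\ref{t:un}]
We have $h(Dd)=0$ by Theorem~\ref{t:ex}(ii). The identity
\[
J(\min\{u,d\})+J(\max\{u,d\})=J(u)+J(d)
\]
shows that $\min\{u,d\}$ and $\max\{u,d\}$ are minimizers whenever $u$ is. Moreover a minimizer $u$ satisfies
\begin{equation}\label{bal}
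\int_\Omega h(Du)\,dx=\int_\Omega f(u-d)\,dx.
\end{equation}

Let $\E\subset\spt f$, and let $u\le d$ be a minimizer. Both sides of \eqref{bal} vanish, so $u\in\Lip$ and $u=d$ on $\spt f$. Given $x\in\Omega$, take $z\in\E$ as in Lemma~\ref{l:end}. Then $u(x)\ge u(z)-\rho^0(z-x)=d(x)$. Hence $d$ is the least minimizer.

Conversely, let $x_0\in\E\setminus\spt f$. The function $d(x_0)+\rho^0(\cdot-x_0)-d$ has a positive minimum $\eps$ on the closed set $\Omega^c\cup\spt f$. So
\[
u:=\min\{d,\ d(x_0)-\eps+\rho^0(\cdot-x_0)\}
\]
equals $d$ on that set, while $u(x_0)<d(x_0)$. Almost everywhere in $\Omega$, $Du$ is either $Dd$ or a value of $D\rho^0$. Thus $h(Du)=0$ and $J(u)=J(d)$.

In case (a), a minimizer $u\ge d$ satisfies both \eqref{bal} and $\int h(Du)\ge\lambda\int f(u-d)$. Hence $h(Du)=0$, so $u\in\Lip$ and $u=d$. In case (b), a minimizer $u$ satisfies \eqref{eq}. Where $\sigma=0$, this gives $h(Du)=0$. Where $\sigma=ve$ with $0<v<\Lambda_e$, the equality $h(Du)=v(\ps e{Du}-1)$ forces $\ps e{Du}\le1$, and again $h(Du)=0$. So $u\le d$. The last assertion follows from Lemma~\ref{l:end}, since $\spt f$ is closed.
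\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cr}]
By Proposition~\ref{p:vf}, $d$ is a minimizer.

\smallskip\noindent\emph{Sufficiency.}
Assume (C1) and (C2), and put $\gamma(t):=(\alpha-1)\int_0^t\chi_T$. After replacing $T$ by a subset of small positive measure, we have $d_F+\gamma(d_F)<d_H$ on $\spt f_F$. The function
\[
u:=\min\{d_F+\gamma(d_F),\ d_H\}
\]
is Lipschitz, vanishes on $\Omega^c$, and satisfies $u\ge d$. Almost everywhere in $\Omega$, either $Du\in\partial K$, or $d_F\in T$ and $Du=\alpha Dd_F$. By the coarea formula and (C1),
\[
\int_\Omega h(Du)\,dx\le(\alpha-1)\int_T\Lambda P(t)\,dt=\int_\Omega f_F\,\gamma(d_F)\,dx\le\int_\Omega f(u-d)\,dx .
\]
The middle terms are positive. So $u$ is a minimizer different from $d$.

\smallskip\noindent\emph{Necessity.}
Suppose that $d$ is not the greatest minimizer. Then there is a minimizer $u\ge d$ with $u\ne d$, and $\Theta:=\{\rho(Du)>1\}$ has positive measure. By \eqref{eq}, equality holds a.e.\ throughout the chain
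\[
h(Du)\ge\Lambda(\rho(Du)-1)_+\ge v_f(\rho(Du)-1)_+\ge v_f(\ps e{Du}-1).
\]
Therefore, almost everywhere,
\begin{align}
&v_f=\Lambda\ \text{ and }\ h(Du)=\Lambda(\rho(Du)-1)&&\text{on }\Theta,\label{on1}\\
&Du=\rho(Du)\,Dd\ \text{ and }\ \rho(Du)\ge1&&\text{on }\{v_f>0\}.\label{on2}
\end{align}
We discard a null family of rays, so that on each remaining ray \eqref{mcp} and \eqref{vf} hold, $v_f\le\Lambda$ everywhere, and \eqref{on1}, \eqref{on2} hold a.e. A point of a remaining ray is \emph{critical} if $v_f=\Lambda$ there.

Let $x$ be a critical point of level $s$. By \eqref{vf}, $v_f>0$ on the ray before $x$. Let $s'>s$ be the first level at which $v_f$ vanishes or the ray ends. Then \eqref{vf} and \eqref{mcp} give $\Lambda\le\|f\|_\infty(r_\Omega/s)^{n-1}(s'-s)$. Hence, for each $t\in(0,r_\Omega]$, there is $\delta\in(0,t/2)$ with the following property:
\begin{itemize}
\item[($*$)] the ray through a critical point $x$ with $d(x)\ge t/2$ extends beyond the level $d(x)+2\delta$, and $v_f>0$ on it up to that level.
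\end{itemize}

\smallskip\noindent\emph{Step 1: $\Theta$ is carried by rays through closed hypersurfaces.}
Fix $t$ and $\delta$ as in ($*$), and take $L=L_{t,\delta}$, $M$, $\tilde e$ from Lemma~\ref{l:rays}. Let $G$ be the set of $y\in L$ whose ray has not been discarded and has $v_f>0$ at all levels below $t+\delta$. By ($*$), every critical point with $|d-t|<\delta$ lies on a ray through $G$.

The field $\tilde e$ is locally Lipschitz and transversal to $M$, and $L$ is compact. So there are an open neighborhood $M'$ of $L$ in $M$ and $\eta_1\in(0,\delta)$ such that
\[
\Phi(y,s):=y+(s-t)\tilde e(y)
\]
is injective and locally bi-Lipschitz on $M'\times(t-\eta_1,t+\eta_1)$. Thus $u\circ\Phi\in W^{1,1}_{\rm loc}$, and the chain rule holds. For $y\in G$ we have $d(\Phi(y,s))=s$. Hence, by \eqref{on2},
\begin{equation}\label{tan}
\nabla_y(u\circ\Phi)=\rho(Du)\,\nabla_y(d\circ\Phi)=0\quad\text{a.e.\ on }G\times(t-\eta_1,t+\eta_1).
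\end{equation}

Shrink $M'$ and choose $\eta\in(0,\eta_1)$ so that $|d\circ\Phi-t|<\eta_1$ on $M'\times I$, where $I:=[t-\eta,t+\eta]$. By Fubini's theorem and \eqref{tan}, we may choose $\eta$ so that
\[
m(y):=u(\Phi(y,t+\eta))-u(\Phi(y,t-\eta))-2\eta=\int_I\big[\ps{Du(\Phi(y,s))}{\tilde e(y)}-1\big]\,ds
\]
belongs to $W^{1,1}_{\rm loc}(M')$ and has zero gradient a.e.\ on $G$.

Suppose that $x=\Phi(y,s)$ is critical, with $(y,s)\in M'\times I$. Then also $x=\Phi(y',d(x))$ for some $y'\in G$, and injectivity gives $y=y'$. So, by \eqref{on1}, for a.e.\ $y\in M'\setminus G$ we have $\rho(Du)\le1$ a.e.\ on $\Phi(\{y\}\times I)$, and thus $m(y)\le0$. It follows that $m_+$ has zero gradient a.e.\ on $M'$. Therefore $m_+$ is constant on each component of $M'$.

On $G$ we have $m=\int_I[\rho(Du)-1]\,ds$, with a non-negative integrand. Hence, up to a null set, $\Theta\cap\{|d-t|<\eta\}$ is covered by the rays through those components $S$ of $M'$ on which $m$ is a positive constant.

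Let $S$ be such a component. Almost every point of $S$ belongs to $G$, and its ray contains critical points. Since $L$ is closed, $S\subset L$. Since $S$ is closed in $M'$, it is compact. So $S$ is a compact connected $C^{1,1}$ hypersurface without boundary.

\smallskip\noindent\emph{Step 2: $S$ is parallel to the outer boundary.}
By the Jordan--Brouwer theorem, $S$ bounds a bounded domain $E$, and $E^c$ is connected. We claim that $e$ points into $E$.

Otherwise $\nu$ is the outer normal. Let $N$ be the set of points of $S$ which lie on a supporting hyperplane of $S$. Then $\nu(N)$ is the whole sphere, so $e(N)=\partial K^0$. By the area formula, $\det D\tilde e\ne0$ on a subset of $N$ of positive measure. Since $D\nu\ge0$ a.e.\ on $N$, all the $k_i(y)$ are positive a.e.\ on this subset, and there $A_y$ is strictly increasing. But $s\mapsto v_f(y_s)A_y(s)$ is non-increasing. So $v_f>\Lambda$ before any critical point of these rays, a contradiction.

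Consider the collar $V:=\{y_s;\ y\in S,\ 0<s<t+\delta\}$, which is open by invariance of domain, and the set $\Gamma:=\{y_0;\ y\in S\}\subset\partial\Omega$. The part of $V$ with $s>t$ lies in $E$, and the part with $s<t$ lies outside $\overline E$. So $O:=E\cup V$ is open and bounded, and $\partial O=\Gamma$. As $\Omega$ is connected, $\Omega\subset O$.

The map which sends $y_s$ to $y_0$ for $0\le s\le t$ and fixes $O^c$ is a continuous retraction of $E^c$ onto $O^c$. Hence $O^c$ is connected. The rest of $\Omega^c$ is the compact set $\overline E\setminus\Omega$. We conclude that $F=O^c$ and that $H$ is compact. In particular, $d_F=d$ on the rays through $S$.

If $0<d_F(x)<t+\delta$, the segment from a nearest point of $F$ to $x$ starts on $\Gamma$ and enters $V$. It cannot leave $V$, because $d_F\in\{0,t+\delta\}$ on $\partial V$. Thus
\begin{equation}\label{collar}
\{d_F=s\}=\{y_s;\ y\in S\}\qquad\text{for }0<s<t+\delta.
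\end{equation}

Countably many of the intervals $(t-\eta,t+\eta)$ cover $(0,r_\Omega]$. So Steps 1 and 2 show that
\begin{equation}\label{outer}
\Theta\subset\{d_F\le d_H\}\quad\text{up to a null set},
\end{equation}
and that a component $S$ as above exists for some $t$. We fix such $t$ and $S$.

\smallskip\noindent\emph{Step 3: proof of \textup{(C1)}.}
Since $S$ is connected, \eqref{tan} gives $u(y_s)=g(s)$ on $S\times I$, with $g$ absolutely continuous. By \eqref{on2}, $Du(y_s)=g'(s)Dd(y)$. As $m>0$, the set $T:=\{s\in I;\ g'(s)>1\}$ has positive measure. By \eqref{on1}, after removing a null set from $T$, for $s\in T$ and a.e.\ $y\in S$ we have
\[
v_f(y_s)=\Lambda,\qquad h(g'(s)Dd(y))=\Lambda(g'(s)-1).
\]
Fix $s_0\in T$ and let $\alpha:=g'(s_0)$. Since $Dd_F(y_s)=Dd(y)$ for all $s\in I$, the second identity in (C1) holds at every level of $T$.

By \eqref{collar}, the points of $\Omega\setminus\E$ with $s<d_F\le d_H$ are exactly the points $y_r$ with $y\in S$ and $s<r<\ell(y)$. The map $y\mapsto y_s$ has Jacobian $A_y(s)$ on $S$. Hence, for $s\in T$, \eqref{vf} and \eqref{dis} give
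\[
0<\Lambda P(s)=\int_Sv_f(y_s)A_y(s)\,\frac{d\HH(y)}{|Dd(y)|}=\int_{\{d_F>s\}}f_F\,dx .
\]

\smallskip\noindent\emph{Step 4: proof of \textup{(C2)}.}
Suppose that (C2) fails at $z\in\spt f_F$. Then $d_F(z)=d_H(z)$. Since $H$ is compact and disjoint from $F$, the point $z$ lies in $\Omega$, and it has a projection in $F$ and a projection $\bar y\in H$. So $z\in\E$, and $d(z)\ge t+\delta$ by \eqref{collar}.

By ($*$), the critical points near $z$ lie in the compact set $R_\delta$, which does not contain $z$. So $\rho(Du)\le1$ a.e.\ near $z$. At every other point of the segment $[\bar y,z]$ we have $d_H<d_F$. By \eqref{outer}, $\rho(Du)\le1$ a.e.\ in a convex neighborhood of the whole segment. There $u$ is Lipschitz, and $u(\bar y)=0$ by \eqref{trace}. Hence
\begin{equation}\label{atz}
u(z)\le\rho^0(z-\bar y)=d(z).
\end{equation}

On the other hand, a.e.\ point $x$ near $z$ with $f_F(x)>0$ lies on a ray through $S$, at a level above $t+\eta$, and $v_f>0$ on this ray before $x$. By \eqref{on2}, $u-d$ is non-decreasing on that part of the ray. It is non-negative, and it increases by the constant $m>0$ between the levels $t-\eta$ and $t+\eta$. So $u(x)-d(x)\ge m$. Such points fill a set of positive measure in every neighborhood of $z$. Since $u$ is continuous near $z$, this contradicts \eqref{atz}.
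\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:full}]
Here $\Lambda_e=\Lambda$. Condition (i) is necessary by Proposition~\ref{p:vf}, and (ii) is necessary by Theorem~\ref{t:un}. Assume both. Then $f\not\equiv0$, so $\Lambda>0$. If $\Lambda=+\infty$, then $h=+\infty$ outside $K$, and Theorem~\ref{t:un}(a) applies. Otherwise combine Theorems~\ref{t:un} and~\ref{t:cr}.
\end{proof}

\section{Extensions and applications}\label{s:app}

\subsection{Explicit conditions for non-smooth data}
The next result makes Theorem~\ref{t:un} applicable to polytopes and to crystalline bodies $K$. In the Euclidean case, boundedness of the transport density under an exterior ball condition is due to Dweik and Santambrogio \cite{DS}. We follow their idea of using finitely many exterior balls.

\begin{Proposition}\label{p:ball}
Let $K$ be arbitrary and $f\in L^\infty(\Omega)$. Suppose that, for some $R>0$, every point of $\partial\Omega$ belongs to a translate of $RK^0$ disjoint from $\Omega$. Then there is an optimal flux $\sigma\in L^\infty$ with
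\[
\rho^0(\sigma)\le\|f\|_\infty\,\omega(d),\qquad\omega(s):=\frac{(R+r_\Omega)^n-(R+s)^n}{n(R+s)^{n-1}} .
\]
If $\Omega$ is convex, one can take $\omega(s)=r_\Omega-s$. Consequently, if $h(Dd)=0$ a.e.\ and $\omega(0)\|f\|_\infty\le\Lambda$, then $d$ is a minimizer, and it is the unique one if and only if $\E\subset\spt f$.
\end{Proposition}

\begin{proof}
Let $(c_j)$ be dense in the set of centers of these translates. By the triangle inequality and Dini's theorem, $d_N:=\min_{j\le N}\rho^0(\cdot-c_j)-R$ decreases to $d$ uniformly on $\overline\Omega$. Let $V_j\subset\R^n$ be the set where $j$ is the least index attaining the minimum. Again by the triangle inequality, $V_j$ is star-shaped with respect to $c_j$. Extend $f$ by zero and set, for $x\in\Omega$,
\[
\sigma_N(x):=\sum_{j\le N}(x-c_j)\int_1^\infty(f\chi_{V_j})(c_j+s(x-c_j))\,s^{n-1}\,ds .
\]
The $j$-th term vanishes outside $V_j$. The substitution $z=c_j+s(x-c_j)$ gives, for $\varphi\in C^\infty_c(\Omega)$,
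\[
\int_\Omega\ps{\sigma_N}{D\varphi}\,dx=\sum_j\int_{V_j}f(z)[\varphi(z)-\varphi(c_j)]\,dz=\int_\Omega f\varphi\,dx .
\]
It also gives $\int_\Omega\rho^0(\sigma_N)\le\int_\Omega fd_N$, because for $z\in V_j\cap\Omega$ the part of $[c_j,z]$ inside $\Omega$ has $\rho^0$-length at most $d_N(z)$.

The integrand defining $\sigma_N(x)$ vanishes unless $s(R+d_N(x))\le R+\max_{\overline\Omega}d_N$. This yields the stated bound for $\sigma_N$, with $d_N$ and $\max_{\overline\Omega}d_N$ in place of $d$ and $r_\Omega$. Any weak$^*$ limit point of $(\sigma_N)$ is the required flux. For convex $\Omega$ every $R$ is admissible, and we take a further limit as $R\to\infty$. Since $\omega$ is strictly decreasing, the last claim follows from Theorems~\ref{t:ex}(i) and~\ref{t:un}(b).
\end{proof}

\subsection{Examples}

\begin{Example}[Strict convexity is needed for the criterion with $\Sigma$]
Let $K$ be any body which is not strictly convex. Take $\Omega=\{1<\rho^0<3\}$, $h=(\rho-1)_+$ and $f=\eps\chi_{\{\rho^0>1+\eps\}}$, with $\eps>0$ small. Proposition~\ref{p:ball} applies with $R=1$. On $\{1<\rho^0<1+2\eps\}$ we have $d=\rho^0-1$, so this region contains no endpoint. Hence $\E\subset\spt f$, and $d$ is the unique minimizer. However, $\rho^0$ is not differentiable along some half-line from the origin, so $\Sigma\not\subset\spt f$.
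\end{Example}

\begin{Example}[Failure at the critical source]\label{ex:ball}
Let $\Omega$ be the unit ball and $h(\xi)=(|\xi|-1)_+$, so that $\Lambda=1$. Let $f=2n$ for $|x|<1/2$ and $f=(n-1)/|x|$ for $|x|\ge1/2$. Then $v_f=\min\{2|x|,1\}$, so $d$ is a minimizer, and $\spt f=\overline\Omega$. Nevertheless, by \eqref{eq}, $d+c\min\{d,1/2\}$ is a minimizer for every $c\ge0$.
\end{Example}

\begin{Remark}[One hole restores uniqueness]
In the setting of Theorem~\ref{t:cr}, let $f>0$ a.e.\ and $H\ne\emptyset$. If (C1) and (C2) held, $\{x\in\Omega;\ d_F<d_H\}$ would be a nonempty proper open subset of $\Omega$. By connectedness it would have a boundary point in $\Omega$, and this point would violate (C2). So $d$ is the unique minimizer in the whole range $v_f\le\Lambda$.
\end{Remark}

\begin{Remark}[Constant sources]
Let $K$ be of class $C^2_+$, let $f$ be a positive constant, and suppose that $v_f$ is bounded. By \eqref{vf}, along a.e.\ ray the equation $v_f=\Lambda_e$ is either impossible or a nontrivial polynomial equation in the level. So it holds only on a null set. By Proposition~\ref{p:vf} and Theorem~\ref{t:un}(b), for every $h$ satisfying (A1), $d$ is the unique minimizer if and only if $v_f\le\Lambda_e$ a.e.
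\end{Remark}

\begin{thebibliography}{99}
\bibitem{Bi} S.~Bianchini, \emph{On the Euler--Lagrange equation for a variational problem}, Discrete Contin. Dyn. Syst. 17 (2007), 449--480.
\bibitem{BG} S.~Bianchini and M.~Gloyer, \emph{On the Euler--Lagrange equation for a variational problem: the general case II}, Math. Z. 265 (2010), 889--923.
\bibitem{CCCG} P.~Cannarsa, P.~Cardaliaguet, G.~Crasta and E.~Giorgieri, \emph{A boundary value problem for a PDE model in mass transfer theory: representation of solutions and applications}, Calc. Var. Partial Differential Equations 24 (2005), 431--457.
\bibitem{CPT} P.~Celada, S.~Perrotta and G.~Treu, \emph{Existence of solutions for a class of non convex minimum problems}, Math. Z. 228 (1998), 177--199.
\bibitem{Ce93} A.~Cellina, \emph{On minima of a functional of the gradient: sufficient conditions}, Nonlinear Anal. 20 (1993), 343--347.
\bibitem{Ce} A.~Cellina, \emph{Minimizing a functional depending on $\nabla u$ and on $u$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 339--352.
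\bibitem{CM07} G.~Crasta and A.~Malusa, \emph{A sharp uniqueness result for a class of variational problems solved by a distance function}, J. Differential Equations 243 (2007), 427--447; arXiv:math/0612600.
\bibitem{CM12} G.~Crasta and A.~Malusa, \emph{A nonhomogeneous boundary value problem in mass transfer theory}, Calc. Var. Partial Differential Equations 44 (2012); arXiv:1103.0111.
\bibitem{CM15} G.~Crasta and A.~Malusa, \emph{Existence and uniqueness of solutions for a boundary value problem arising from granular matter theory}, J. Differential Equations 259 (2015); arXiv:1210.7103.
\bibitem{DS} S.~Dweik and F.~Santambrogio, \emph{Summability estimates on transport densities with Dirichlet regions on the boundary via symmetrization techniques}, arXiv:1606.00705.
\bibitem{EvGa} L.~C.~Evans and W.~Gangbo, \emph{Differential equations methods for the Monge--Kantorovich mass transfer problem}, Mem. Amer. Math. Soc. 137 (1999), no.~653.
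\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{Fr} G.~Friesecke, \emph{A necessary and sufficient condition for nonattainment and formation of microstructure almost everywhere in scalar variational problems}, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994), 437--471.
\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, Cambridge University Press, 1993.
\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
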